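\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\geuc}{g_{\mathrm{euc}}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Sing}{\mathcal S}

\title[Busemann functions and harmonic maps into buildings]{Busemann functions and the regularity of harmonic maps into Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Breiner, Dees and Mese that a harmonic map into a Euclidean building, locally finite or not, has a singular set of Hausdorff codimension at least 2. Using pairs of opposite Busemann functions, we reduce the local product structure at order 1 points to an elementary lemma about subharmonic functions. The earlier theorems for locally finite buildings and for $\R$-trees are not assumed.
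\end{abstract}

\maketitle

\section{Introduction}

Gromov and Schoen \cite{GS} introduced harmonic maps into singular spaces in order to prove $p$-adic superrigidity for rank 1 lattices, a case left open by the theorems of Margulis \cite{Ma} and Corlette \cite{C}. Their method rests on a regularity theorem. Outside a set of codimension 2, a harmonic map into a locally finite Euclidean building locally takes values in one apartment, and there the Bochner technique is available.

Many natural buildings are not locally finite. Examples come from groups over fields with a dense valuation and from asymptotic cones of symmetric spaces \cite{KL}. Sun \cite{Su} extended the regularity theorem to $\R$-trees. Breiner, Dees and Mese \cite{BDM} extended it to all Euclidean buildings and deduced non-Archimedean superrigidity. The purpose of this paper is to give a simpler proof of their regularity theorem.

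\begin{theorem}[{\cite[Theorem 1.1]{BDM}}]\label{main}
Let $\Omega$ be a smooth Riemannian domain of dimension $n$ and let $X$ be any Euclidean building. The singular set $\Sing(u)$ of a harmonic map $u:\Omega\to X$ is closed in $\Omega$, and $\dim_{\Hs}\Sing(u)\le n-2$.
\end{theorem}

\noindent A point is {\it regular} if $u$ sends some neighborhood of it into an apartment, and {\it singular} otherwise. No assumption on $\partial\Omega$ is needed. For finer results, see \cite{D,BD1} on rectifiability in the locally finite case and \cite{BD2} on the possible orders when $n=2$.

Theorem~\ref{main} follows by induction on $\dim X$ from the next two statements. In both, $\Omega$ is connected and $u$ is nonconstant. The order $\Ord^u(p)\ge1$ is recalled in Section~\ref{sec:harmonic}.

\begin{theorem}\label{split}
Let $u:\Omega\to X$ be a harmonic map into a Euclidean building and suppose $\Ord^u(p)=1$. Then $u$ sends a neighborhood of $p$ into the parallel set $P_\gamma\simeq\R\times Y$ of some geodesic line $\gamma$. The $\R$-component of $u$ is a harmonic function with nonzero gradient at $p$.
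\end{theorem}

\begin{theorem}\label{higher}
Let $u:\Omega\to X$ be a harmonic map into a complete CAT(0) space. Then $\{p\in\Omega:\Ord^u(p)>1\}$ has Hausdorff dimension at most $n-2$.
\end{theorem}

The rigidity theorems of \cite{BDM} are derived there by the Bochner method from Theorem~\ref{main} and two further statements, an order gap and a refinement of Theorem~\ref{split}. We recover both in Corollary~\ref{gap}. We do not repeat the Bochner argument.

\subsection{Main Ideas}
The division into order 1 points and higher order points, and the induction on $\dim X$, are due to Gromov and Schoen. The difficult step is the product structure at order 1 points. In \cite{BDM}, the image of a tangent map is placed in an apartment of an ultralimit building and then transferred back to a flat in $X$. A study of the differential of the projection onto the parallel set of this flat, using \cite{L} and \cite{AHL}, shows that most points are mapped into the parallel set. The iteration of \cite[Theorem 5.1]{GS} then shows that all nearby points are. That iteration requires the parallel set to be ``essentially regular''. This is proved, together with the order gap, by another induction which starts from Sun's results.

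We work with real-valued functions instead. Let $b^\pm$ be the Busemann functions of the two ends of a line $\gamma$, and put $h_\gamma=\frac12(b^++b^-)$ and $f_\gamma=\frac12(b^--b^+)$. The proof has three ingredients.
\begin{itemize}
\item[(1)] {\it Off the parallel set, $f_\gamma$ has slope at most $\kappa<1$.} The function $h_\gamma\ge0$ vanishes exactly on $P_\gamma$. At any other point, the rays to the two ends of $\gamma$ meet at an angle less than $\pi$, and in a building only finitely many such angles occur.
\item[(2)] {\it A vanishing lemma.} Suppose that $h\ge0$ is small, $f$ is close to a linear map $\Lambda$, and $h\pm f$ are subharmonic. If $Df$ stays away from $\Lambda$ on $\{h>0\}$, then $h=0$ on a smaller ball. Only linear elliptic estimates are involved.
\item[(3)] {\it Near an order 1 point, $u$ has no energy to spare.} Its energy density is bounded by almost that of its tangent map, which is affine. By (1), the compositions of $u$ with suitable $h_\gamma$ and $f_\gamma$ then satisfy the hypotheses of (2).
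\end{itemize}
Only the distances $d(u(x),u(y))$ and the energy are passed to the limit, so the limit space need not be recognized as a building. Essential regularity, tangent cones and the order gap play no role.

Several ideas are borrowed. That the finiteness of the Weyl group forces a definite loss of energy off the parallel set, and that this loss can be played against a pointwise energy bound, is the central idea of \cite[Sections 3 and 4]{BDM}. Items (1) and (3) are a scalar form of it. Harmonic replacement at successive scales is used in \cite[Theorem 5.1]{GS}. Our iteration is of De Giorgi type, and its conclusion resembles the nondegeneracy lemma of Alt and Caffarelli \cite{AC}. Theorem~\ref{higher} is an instance of Federer's dimension reduction \cite{F2} in Almgren's form \cite{A,W}, which needs no gap. The new point is that Busemann functions reduce the product structure to the lemma in (2).

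\subsection{Organization of this paper}
Section~\ref{sec:prelim} lists the standard facts that we quote. Sections~\ref{sec:busemann}, \ref{sec:vanish} and \ref{sec:approx} establish (1), (2) and (3), respectively. Section~\ref{sec:product} combines them to prove Theorem~\ref{split}. Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{higher} and \ref{main}, followed by the order gap.

\section{Preliminaries}\label{sec:prelim}

We assume $n\ge2$, since a harmonic map of an interval is a geodesic and has no singular points. We write $B_r$ for the ball of radius $r$ about $0\in\R^n$, $\omega_n$ for the volume of $B_1$, and $\geuc$ for the Euclidean metric. Matrices carry the Hilbert--Schmidt norm. Subharmonicity is meant in the weak sense.

\subsection{CAT(0) spaces}
All CAT(0) spaces are complete, and our reference is \cite{BH}. The point of the segment $\overline{PQ}$ at distance $t\,d(P,Q)$ from $P$ is denoted $(1-t)P+tQ$.

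The {\bf Busemann function} of a unit speed ray $\gamma$ is the 1-Lipschitz function $b(Q)=\lim_{t\to\infty}(d(Q,\gamma(t))-t)$. The expression under the limit is non-increasing in $t$. From each point $Q$ there is a unique ray $\gamma_Q$ asymptotic to $\gamma$, and its Busemann function is $b-b(Q)$ \cite[II.8.2, II.8.20]{BH}. If a unit speed geodesic $c$ leaves $Q$ at an angle $\phi$ with $\gamma_Q$, then
\begin{equation}\label{firstvar}
b(c(s))-b(Q)=-s\cos\phi+o(s)\quad\text{as } s\to0^+.
\end{equation}
Indeed, the left side is at least $-s\cos\phi$ by the CAT(0) law of cosines. It is at most $d(c(s),\gamma_Q(1))-1$, which equals $-s\cos\phi+o(s)$ by the first variation formula \cite[II.3.6]{BH}.

\subsection{Euclidean Buildings}
As in \cite{BDM}, we use the definition of Kleiner and Leeb \cite[Section 4.1.2]{KL} with the maximal atlas. Thus a Euclidean building $X$ of {\bf dimension} $N$ and {\bf type} $W$, where $W\subset O(N)$ is a finite reflection group, is a CAT(0) space equipped with isometric embeddings $\R^N\to X$ called {\bf charts}. Their images are the {\bf apartments}. Rescaling the distance does not change the type. We use three facts.
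\begin{itemize}
\item[(B1)] Every segment lies in an apartment, and every isometrically embedded copy of $\R^N$ is an apartment \cite[EB3, Corollary 4.6.2]{KL}.
\item[(B2)] Each ray has a direction in $\mathbb S^{N-1}/W$, which can be read off in any chart containing the ray. Asymptotic rays have the same direction. If two rays from one point have directions $W\xi$ and $W\eta$, then the angle between them lies in the finite set $\{\angle(\xi,w\eta):w\in W\}$ \cite[EB1, EB2, Section 4.2.1]{KL}.
\item[(B3)] The {\bf parallel set} $P_\gamma$ of a line $\gamma$ is the union of all lines parallel to $\gamma$. It is closed and convex, and it splits isometrically as $\R\times Y$ with $\gamma(t)=(t,y_0)$. The factor $Y$ is a Euclidean building of dimension $N-1$, a point if $N=1$ \cite[Proposition 4.8.1]{KL}.
\end{itemize}

\subsection{Harmonic maps}\label{sec:harmonic}
A map $u:(\Omega,g)\to X$ into a CAT(0) space is {\bf harmonic} if it locally minimizes the energy of \cite{KS1}. For locally Lipschitz $u$, the metric derivatives $|\partial_iu|=\lim_{t\to0}d(u(x+te_i),u(x))/|t|$ in local coordinates exist almost everywhere. Their squares are the diagonal entries of a nonnegative symmetric tensor whose $g$-trace is the energy density $|\nabla u|^2$ \cite[Sections 1.9 and 2.3]{KS1}. For geodesic balls $B_r(x)$, set
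\[
E^u(x,r)=\int_{B_r(x)}|\nabla u|^2\,d\mu_g,\qquad I^u(x,r)=\int_{\partial B_r(x)}d^2(u,u(x))\,d\Sigma_g .
\]

We quote four standard facts, (H1)--(H4), which hold for every CAT(0) target. They also form the starting point of \cite{BDM}. Those taken from \cite{GS} are stated there for locally compact complexes; see \cite{DM1,DM2} for general targets. Let $\Omega$ be connected and let $u$ be harmonic and nonconstant.
\begin{itemize}
\item[(H1)] The map $u$ is locally Lipschitz, and $\Delta d^2(u,Q)\ge2|\nabla u|^2$ weakly for every $Q\in X$ (\cite[Theorem 2.4.6]{KS1}, \cite[Proposition 2.2]{GS}).
\item[(H2)] For each compact $K\subset\Omega$ there are $c\ge0$ and $r_0>0$ such that, for $x\in K$ and $0<r<r_0$, we have $I^u(x,r)>0$, and
\[
\Ord^u(x,r):=e^{cr^2}\,\frac{rE^u(x,r)}{I^u(x,r)}
\]
is continuous in $x$ and non-decreasing in $r$. The {\bf order} $\Ord^u(x):=\lim_{r\to0}\Ord^u(x,r)$ is at least 1. In a Euclidean domain one may take $c=0$ and any $r<\operatorname{dist}(x,\partial\Omega)$ \cite[Section 2, Proposition 3.4]{GS}.
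\end{itemize}

We record two consequences. Since $|\nabla d(u,Q)|\le|\nabla u|$, (H1) shows that $(d^2(u,Q)+\tau)^{1/2}$ is subharmonic for each $\tau>0$. Passing to monotone limits, we find that
\begin{equation}\label{subh}
d(u,Q)\text{ and }b\circ u\text{ are subharmonic}
\end{equation}
for every point $Q$ and every Busemann function $b$.

Next, fix $x\in K$ and let primes denote derivatives in $r$. Integrating (H1) over $B_r(x)$ gives $I'/I\ge(n-1)/r+2E/I-Cr$, with $C$ depending only on the metric near $K$. By (H2), $E'/E\ge I'/I-1/r-2cr$ and $rE/I\ge e^{-cr^2}\Ord^u(x)$. Hence, after enlarging $C$,
\begin{equation}\label{growth}
\frac{E'}{E}\ge\frac{n-2+2e^{-cr^2}\Ord^u(x)}{r}-Cr\quad\text{for a.e. }r<r_0 .
\end{equation}
As $\Ord^u\ge1$, the function $e^{Cr^2}r^{-n}E^u(x,r)$ is non-decreasing for a suitable $C$. Lebesgue's differentiation theorem then yields
\begin{equation}\label{pointwise}
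|\nabla u|^2(x)\le e^{Cr^2}\,\frac{E^u(x,r)}{\omega_nr^n}\quad\text{for a.e. }x\in K\text{ and all }r<r_0 .
\end{equation}

\subsection{Tangent maps and blow up maps}
The remaining two facts concern limits.
\begin{itemize}
\item[(H3)] Let $u_k:(B_4,g_k)\to(X_k,d_k)$ be energy minimizing maps into CAT(0) spaces. Suppose the coordinates are $g_k$-normal at $0$, $g_k\to\geuc$ smoothly on $\overline B_4$, $I^{u_k}(0,4)=1$, and $E^{u_k}(0,4)$ is bounded. Then there is a nonconstant harmonic map $v:B_4\to(X_*,d_*)$ into a CAT(0) space such that, along a subsequence, $d_k(u_k(x),u_k(y))\to d_*(v(x),v(y))$ locally uniformly and the energy measures of $u_k$ converge weakly to that of $v$ (\cite[Proposition 3.7, Theorem 3.11]{KS2}, \cite[proof of Proposition 3.3]{GS}).
\item[(H4)] If $v:B_R(y)\subset\R^n\to X_*$ is harmonic and $\Ord^v(y,r)=\alpha$ for all $0<r<R$, then \cite[Lemma 3.2]{GS}
\begin{equation}\label{homog}
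v((1-t)y+tx)=(1-t^\alpha)v(y)+t^\alpha v(x)\quad\text{for }x\in B_R(y),\ t\in[0,1].
\end{equation}
\end{itemize}

Given $p\in\Omega$ and $\sigma_k\to0$, the {\bf blow up maps} are $u_k(x)=u(\exp_p(\sigma_kx))$, $x\in B_4$. The domain metric $g_k$ is the pullback of $\sigma_k^{-2}g$. The target is $X_k=(X,d_k)$, where $d_k$ is the multiple of $d$ for which $I^{u_k}(0,4)=1$. The energies are bounded by (H2), so (H3) applies. We pass to the subsequence it provides and call $v$ a {\bf tangent map} of $u$ at $p$.

\section{Busemann Functions and the Parallel Set of a Line}\label{sec:busemann}

Let $X$ be a Euclidean building of type $W$. Let $\gamma(t)=\iota(z+t\xi)$ be a line, where $\iota$ is a chart and $|\xi|=1$. Denote by $b^\pm$ the Busemann functions of the rays $t\mapsto\gamma(\pm t)$, and define the 1-Lipschitz functions
\[
h_\gamma=\tfrac12(b^++b^-),\qquad f_\gamma=\tfrac12(b^--b^+).
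\]
The triangle inequality gives $h_\gamma\ge0$. On $P_\gamma\simeq\R\times Y$ we have $b^\pm(t,y)=\mp t$, so there $h_\gamma=0$ and $f_\gamma$ is the $\R$-coordinate.

\begin{lemma}\label{slope}
The zero set of $h_\gamma$ is $P_\gamma$. There is $\kappa\in(0,1)$, depending only on $W$ and $\xi$, such that $f_\gamma$ is locally $\kappa$-Lipschitz on $\{h_\gamma>0\}$.
\end{lemma}

\begin{proof}
For $Q\in X$, let $\gamma_Q^\pm$ be the rays from $Q$ asymptotic to the two ends of $\gamma$. If $h_\gamma(Q)=0$, then
\[
b^+(\gamma_Q^-(t))\ge-b^-(\gamma_Q^-(t))=t-b^-(Q)=t+b^+(Q)=2t+b^+(\gamma_Q^+(t)).
\]
Hence $d(\gamma_Q^-(t),\gamma_Q^+(t))\ge2t$ for all $t$. The two rays therefore form a line parallel to $\gamma$, and $Q\in P_\gamma$.

Now suppose $h_\gamma(Q)>0$. The angle between $\gamma_Q^+$ and $\gamma_Q^-$ is not $\pi$, since otherwise they would again form a line parallel to $\gamma$. By (B2), the angle lies in the finite set $\{\angle(\xi,-w\xi):w\in W\}$. So it is at most some $\theta\in(0,\pi)$ depending only on $W$ and $\xi$.

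Let $c$ be a unit speed geodesic from $Q$ making angles $\phi^\pm$ with $\gamma_Q^\pm$. The triangle inequality for angles gives $|\phi^+-\phi^-|\le\theta$. By \eqref{firstvar}, the right derivative of $f_\gamma\circ c$ at $0$ has absolute value
\[
\tfrac12|\cos\phi^+-\cos\phi^-|\le\sin\tfrac12|\phi^+-\phi^-|\le\sin\tfrac\theta2=:\kappa .
\]
Integrating along segments shows that $f_\gamma$ is $\kappa$-Lipschitz on every ball contained in $\{h_\gamma>0\}$.
\end{proof}

\section{A Vanishing Lemma for Subharmonic Functions}\label{sec:vanish}

In this section, balls are Euclidean and $D$ is the coordinate derivative. Harmonicity and subharmonicity refer to the metric $g$.

\begin{lemma}\label{vanish}
For each $\delta\in(0,1)$ there is $\epsilon=\epsilon(n,\delta)>0$ with the following property. Let $g$ be a smooth metric on $B_1$ with $\|g-\geuc\|_{C^2}\le\epsilon$. Let $\Lambda:\R^n\to\R^m$ be linear, with $1\le m\le n$ and $|\Lambda|\le1$. Suppose that $h:B_1\to[0,\infty)$ and $f=(f^1,\dots,f^m):B_1\to\R^m$ are Lipschitz and that
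\begin{itemize}
\item[(i)] $h+f^i$ and $h-f^i$ are subharmonic for each $i$,
\item[(ii)] $h(x)+|f(x)-\Lambda x|\le\epsilon$ for all $x\in B_1$,
\item[(iii)] $|Df-\Lambda|\ge\delta$ almost everywhere on $\{h>0\}$.
\end{itemize}
Then $h=0$ on $B_{1/2}$. Moreover, $f$ is harmonic and $|Df-\Lambda|\le\delta/2$ on $B_{1/2}$.
\end{lemma}

\begin{proof}
The constants $C,C_1,C_2$ depend only on $n$. Note that $h$ is subharmonic by (i). Fix $x\in B_{1/2}$, write $B(r)=B_r(x)$, and set
\[
r_j=\tfrac12\,8^{-j},\qquad a_j=r_j^{-1}\sup_{B(r_j)}h .
\]
Let $H_j$ and $F_j$ be the harmonic functions on $B(r_j/2)$ with the boundary values of $h$ and $f$.

\emph{Step 1: $h$ controls $F_j-f$.} Put $w=H_j-h$ and $z=F_j^i-f^i$. By (i), the functions $w\pm z$ are superharmonic. They vanish on the boundary, so they are nonnegative. Thus $|z|\le w\le H_j\le r_ja_j$. Testing the superharmonicity of $w+z$ against $w-z$ gives $\int|\nabla z|^2\le\int|\nabla w|^2$. Since $H_j$ is harmonic, $\int|\nabla w|^2\le\int_{B(r_j/2)}|\nabla h|^2$. By Caccioppoli's inequality, the last integral is at most $Cr_j^{-2}\int_{B(r_j)}h^2$. Therefore
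\begin{equation}\label{replace}
\sup_{B(r_j/2)}|F_j-f|\le Cr_ja_j,\qquad\int_{B(r_j/2)}|DF_j-Df|^2\le Cr_j^na_j^2 .
\end{equation}

\emph{Step 2: the drift of $DF_j$.} By (ii) and \eqref{replace}, $|F_0-\Lambda|\le C\epsilon$. Also $|\Delta_g(F_0-\Lambda)|=|\Delta_g\Lambda|\le C\epsilon$. The difference $F_{j+1}-F_j$ is harmonic on $B(r_{j+1}/2)$, and it is bounded there by $Cr_ja_j$, by \eqref{replace}. Applying the interior gradient estimate \cite[Theorem 8.32]{GT} to these functions and summing, we get
\begin{equation}\label{drift}
\sup_{B(r_j/4)}|DF_j-\Lambda|\le C_1\Big(\epsilon+\sum_{l<j}a_l\Big).
\end{equation}

\emph{Step 3: decay.} We show by induction that $a_j\le2^{1-j}\epsilon$. For $j=0$ this follows from (ii). Suppose it holds for all indices up to $j$. If $5C_1\epsilon\le\delta/2$, then \eqref{drift} gives $|DF_j-\Lambda|\le\delta/2$ on $B(r_j/4)$. By (iii), $|DF_j-Df|\ge\delta/2$ almost everywhere on $\{h>0\}\cap B(r_j/4)$. By \eqref{replace}, this set has measure at most $C\delta^{-2}r_j^na_j^2$. The local maximum principle \cite[Theorem 8.17]{GT} now yields
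\[
\sup_{B(r_j/8)}h\le C\Big(r_j^{-n}\int_{B(r_j/4)}h^2\Big)^{1/2}\le C\,r_ja_j\cdot\delta^{-1}a_j .
\]
That is, $a_{j+1}\le C_2\delta^{-1}a_j^2$. If also $4C_2\epsilon\le\delta$, then $a_{j+1}\le a_j/2$, which completes the induction.

It follows that $h(x)\le r_ja_j\to0$. Since $x$ was arbitrary, $h=0$ on $B_{1/2}$, and then $f$ is harmonic there by (i). Thus $F_j=f$ for large $j$, and $|Df(x)-\Lambda|\le\delta/2$ by Step 3.
\end{proof}

\section{Homogeneous Approximations}\label{sec:approx}

In this section $X$ is any CAT(0) space. Let $v$ be a tangent map of $u$ at $p$, obtained from the scales $\sigma_k$, and let $\alpha=\Ord^u(p)$. We call $y\in\overline B_1$ a {\bf center} of $v$ if \eqref{homog} holds with $R=3$.

\begin{lemma}\label{center}
Let $y_k\to y$ in $\overline B_1$ and $p_k=\exp_p(\sigma_ky_k)$. If $\liminf_k\Ord^u(p_k)\ge\alpha$, then $y$ is a center of $v$. In particular, $0$ is a center.
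\end{lemma}

\begin{proof}
Let $0<r<3$. By (H2) applied to $v$, we have $I^v(y,r)>0$. So (H3) and the scale invariance of $rE/I$ give $\Ord^u(p_k,r\sigma_k)\to\Ord^v(y,r)$. For small fixed $s>0$ and large $k$, (H2) gives
\[
\Ord^u(p_k)\le\Ord^u(p_k,r\sigma_k)\le\Ord^u(p_k,s).
\]
The right side tends to $\Ord^u(p,s)$ as $k\to\infty$, and this tends to $\alpha$ as $s\to0$. Hence $\Ord^v(y,r)=\alpha$, and (H4) applies.
\end{proof}

We first treat $\alpha=1$. The affine structure of $v$ in this case goes back to \cite[Section 3]{GS}.

\begin{proposition}\label{affine}
Suppose $\alpha=1$. After rotating the coordinates and multiplying the distances $d_k$ by a fixed constant, there is a linear map
\[
\Lambda x=(\lambda_1x_1,\dots,\lambda_mx_m),\qquad\lambda_1\ge\dots\ge\lambda_m>0,\qquad\textstyle\sum_i\lambda_i^2=1,
\]
such that
\begin{itemize}
\item[(a)] $d_k(u_k(x),u_k(y))\to|\Lambda(x-y)|$ uniformly for $x,y\in\overline B_1$,
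\item[(b)] $\displaystyle\limsup_{k\to\infty}\ \operatorname*{ess\,sup}_{B_\rho}\ \sum_{i=1}^n|\partial_iu_k|^2\le(1-\rho)^{-n}$ for each $\rho\in(0,1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\Ord^u\ge1$ everywhere, Lemma~\ref{center} shows that every point of $B_1$ is a center. Thus $v$ maps segments in $B_1$ to constant speed geodesics. By the convexity of the CAT(0) distance, $G(x,y)=d_*(v(x),v(y))$ is convex on $B_1\times B_1$. For $x\in B_1$ and $z\in\R^n$, the number $\|z\|_x=G(x,x+tz)/t$ does not depend on $t>0$ as long as $x+tz\in B_1$.

Given $x,x'\in B_1$, write $x'=sx+(1-s)x''$ with $x''\in B_1$ and $0<s<1$. Then
\[
G(x',x'+stz)\le s\,G(x,x+tz)+(1-s)\,G(x'',x''),
\]
so $\|z\|_{x'}\le\|z\|_x$. By symmetry, $\|\cdot\|_x$ is independent of $x$. Hence $G(x,y)=\|x-y\|$ for a seminorm $\|\cdot\|$, which is nonzero because $I^v(0,1)>0$.

The CAT(0) inequality for $v(0)$ and the midpoint of $v(x)$ and $v(y)$ reads
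\[
\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2\|y\|^2 .
\]
By scaling, it holds for all $x,y\in\R^n$. Replacing $(x,y)$ by $(x+y,x-y)$ gives the reverse inequality. So $\|\cdot\|^2$ is a quadratic form. Diagonalizing and normalizing it proves (a).

Now $|\nabla v|^2=|\Lambda|^2=1$ on $B_1$, so $E^{u_k}(0,1)\to\omega_n$ by (H3). For $x\in B_\rho$, the $g_k$-ball of radius $1-\rho$ about $x$ lies in $B_1$. Rescaling \eqref{pointwise}, we obtain
\[
|\nabla u_k|^2\le e^{C\sigma_k^2}\,\frac{E^{u_k}(0,1)}{\omega_n(1-\rho)^n}\quad\text{a.e. in }B_\rho .
\]
Since $g_k\to\geuc$, this proves (b).
\end{proof}

When $\alpha>1$, there are few centers.

\begin{lemma}\label{spine}
If $\alpha>1$, then the centers of $v$ lie in a linear subspace of dimension $n-2$.
\end{lemma}

\begin{proof}
Let $y$ be a center. Applying \eqref{homog} about $0$ and about $y$, we see that $v(y/2)$ is at distance $2^{-\alpha}d_*(v(0),v(y))$ from both $v(0)$ and $v(y)$. As $2^{1-\alpha}<1$, the triangle inequality forces $v(y)=v(0)$. The two instances of \eqref{homog} then have the same right side, so
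\[
v(tx)=v(tx+(1-t)y)\quad\text{for }x\in B_2,\ t\in[0,1].
\]
Taking $x=z/t$ with $z\in B_1$ and $\frac12\le t\le1$, we find that $v$ is constant along segments in $B_1$ parallel to $y$.

Suppose there are $n-1$ linearly independent centers. After a rotation they span $\{x_n=0\}$, and then $v(x)=v(x_ne_n)$ on $B_1$. Since $v$ is nonconstant on $B_1$, we may assume, after a reflection, that $a=d_*(v(0),v(e_n))>0$. By \eqref{homog},
\[
d_*(v(x),v(e_n))=a(1-x_n^\alpha)\quad\text{on }B_1\cap\{x_n>0\}.
\]
This function has negative Laplacian, contradicting \eqref{subh}.
\end{proof}

\section{Local Product Structure}\label{sec:product}

Theorem~\ref{split} follows by applying the next proposition to the blow up maps of Proposition~\ref{affine}.

\begin{proposition}\label{product}
Let $u_k:(B_4,g_k)\to(X_k,d_k)$ be harmonic maps into Euclidean buildings of type $W$, with $g_k\to\geuc$ in $C^2$. Suppose that {\rm(a)} and {\rm(b)} of Proposition~\ref{affine} hold for some $\Lambda$ of the form given there. Then, for some $k$ and some line $\gamma$ in $X_k$, the map $u_k$ sends a neighborhood of $0$ into $P_\gamma$. On this neighborhood $f_\gamma\circ u_k$ is harmonic, and its gradient at $0$ is nonzero.
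\end{proposition}

\begin{proof}
\emph{Step 1: choice of lines.} Let $1\le i\le m$. By (a), the segment from $u_k(-e_i)$ to $u_k(e_i)$ has length tending to $2\lambda_i$. By (B1) it lies in the image of a chart $\iota_k^i$, in which it has a midpoint $z_k^i$ and a unit direction $\xi_k^i$. Pass to a subsequence along which $\xi_k^i\to\xi^i$ for every $i$, and set $\gamma_k^i(t)=\iota_k^i(z_k^i+t\xi^i)$. Then
\begin{equation}\label{ends}
d_k\big(\gamma_k^i(\pm\lambda_i),u_k(\pm e_i)\big)\to0 .
\end{equation}
The directions $\xi^i$ do not depend on $k$, so Lemma~\ref{slope} holds for all these lines with a single $\kappa\in(0,1)$. Suppressing $k$ from the notation, define
\[
h^i=h_{\gamma_k^i}\circ u_k,\qquad f^i=f_{\gamma_k^i}\circ u_k,\qquad h=\sum_{i=1}^mh^i,\qquad f=(f^1,\dots,f^m).
\]
By \eqref{subh}, the functions $h^i\pm f^i$ are subharmonic. Hence so are $h^i$ and $h\pm f^i$.

\emph{Step 2: $h$ and $f-\Lambda$ are small.} The Busemann functions of $\gamma_k^i$ satisfy $b^\pm\le d_k(\cdot,\gamma_k^i(\pm\lambda_i))-\lambda_i$. Using \eqref{ends}, (a) and the inequality $s-\lambda\le(s^2-\lambda^2)/(2\lambda)$, we get
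\[
(h^i\mp f^i)(x)\le|\Lambda(x\mp e_i)|-\lambda_i+o(1)\le\mp\lambda_ix_i+\frac{|\Lambda x|^2}{2\lambda_i}+o(1).
\]
Here $o(1)\to0$ as $k\to\infty$, uniformly in $x\in B_1$. The two choices of sign together bound $h^i+|f^i-\lambda_ix_i|$. Summing over $i$ gives
\begin{equation}\label{small}
h(x)+|f(x)-\Lambda x|\le\frac{m|x|^2}{2\lambda_m}+o(1).
\end{equation}

\emph{Step 3: $Df$ stays away from $\Lambda$ on $\{h>0\}$.} Define $\delta\in(0,\frac12)$ by
\[
(1-2\delta)^2=1-(1-\kappa^2)\lambda_m^2 .
\]
Almost everywhere, $|\partial_if^i|\le|\partial_iu_k|$ for all $i$. At a point of $\{h>0\}$, some $h^j$ is positive, and Lemma~\ref{slope} improves the $j$-th inequality to $|\partial_jf^j|\le\kappa|\partial_ju_k|$. By the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^m\lambda_i\,\partial_if^i\le(1-2\delta)\Big(\sum_{i=1}^n|\partial_iu_k|^2\Big)^{1/2}\quad\text{a.e. on }\{h>0\}.
\]
Let $\epsilon=\epsilon(n,\delta)$ be given by Lemma~\ref{vanish}. Fix $\rho\in(0,1)$ so small that
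\[
(1-2\delta)(1-\rho)^{-n/2}<1-\delta\qquad\text{and}\qquad m\rho\le\epsilon\lambda_m .
\]
Since $\sum_i\lambda_i^2=1$, it follows from (b) that, for large $k$,
\begin{equation}\label{away}
|Df-\Lambda|\ge\sum_{i=1}^m\lambda_i(\lambda_i-\partial_if^i)\ge\delta\quad\text{a.e. on }\{h>0\}\cap B_\rho .
\end{equation}

\emph{Step 4: conclusion.} Consider the functions $\rho^{-1}h(\rho x)$ and $\rho^{-1}f(\rho x)$ on $B_1$, with the metric $g_k(\rho x)$. For large $k$ they satisfy the hypotheses of Lemma~\ref{vanish}, by Step 1, \eqref{small} and \eqref{away}. Hence $h=0$ on $B_{\rho/2}$, and Lemma~\ref{slope} gives $u_k(B_{\rho/2})\subset P_\gamma$ for $\gamma=\gamma_k^1$. Moreover, $f^1$ is harmonic on $B_{\rho/2}$ and $\partial_1f^1(0)\ge\lambda_1-\delta/2$. This is positive because $2\delta\le1-(1-2\delta)^2\le\lambda_m^2\le\lambda_1$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

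\subsection{Proof of Theorem~\ref{higher}}
Fix $s>n-2$, and let $\Hs^s_\infty$ denote Hausdorff content. We use the density theorem \cite[2.10.19(2)]{F1}: there is $c_s>0$ such that, for every set $A\subset\Omega$,
\begin{equation}\label{density}
\limsup_{\sigma\to0}\ \sigma^{-s}\,\Hs^s_\infty\big(A\cap\overline B_\sigma(p)\big)>c_s\quad\text{for $\Hs^s$-a.e. }p\in A .
\end{equation}
For rational $q>1$, let $A_q=\{\Ord^u\ge q\}$. Suppose that $\Hs^s(\{\Ord^u>1\})>0$. As there are only countably many $q$, we can find a point $p$ of order $\alpha>1$ at which \eqref{density} holds for every $A_q$ containing $p$. Choose rationals $q_k\in(1,\alpha)$ with $q_k\to\alpha$, and then scales $\sigma_k\to0$ with
\[
\Hs^s_\infty\big(A_{q_k}\cap\overline B_{\sigma_k}(p)\big)\ge c_s\sigma_k^s .
\]
The sets $T_k=\{y\in\overline B_1:\exp_p(\sigma_ky)\in A_{q_k}\}$ then satisfy $\Hs^s_\infty(T_k)\ge2^{-s}c_s$ for large $k$.

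Pass to a subsequence that defines a tangent map $v$. By Lemma~\ref{center}, every limit point of a sequence $y_k\in T_k$ is a center of $v$. By Lemma~\ref{spine}, these limit points lie in one subspace $V$ of dimension $n-2$. So for each $\tau\in(0,1)$ and all large $k$, the set $T_k$ lies within distance $\tau$ of $V\cap\overline B_1$. It can then be covered by $C\tau^{2-n}$ balls of radius $2\tau$, which gives $\Hs^s_\infty(T_k)\le C\tau^{s-n+2}$. For small $\tau$ this is a contradiction. Thus $\Hs^s(\{\Ord^u>1\})=0$ for all $s>n-2$. \qed

\subsection{Proof of Theorem~\ref{main}}
The regular set is open by definition, so $\Sing(u)$ is closed. We prove the dimension bound for all domains at once, by induction on $N=\dim X$. If $N=0$, then $X$ is a point and $\Sing(u)$ is empty. Let $N\ge1$. We may assume that $\Omega$ is connected and $u$ is nonconstant.

By Theorem~\ref{split}, each point of order 1 has a neighborhood $U$ on which
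\[
u=(u_1,u_2):U\to P_\gamma\simeq\R\times Y .
\]
By (B3), $Y$ is a Euclidean building of dimension $N-1$. The energy of a map into $\R\times Y$ is the sum of the energies of its components, so $u_2$ is harmonic. If $A$ is an apartment of $Y$, then $\R\times A$ is an apartment of $X$ by (B1). Hence $\Sing(u)\cap U\subset\Sing(u_2)$, and this set has dimension at most $n-2$ by the inductive hypothesis.

Countably many such neighborhoods cover the points of order 1. The remaining points form a set of dimension at most $n-2$ by Theorem~\ref{higher}. \qed

\subsection{The order gap}
The following is not needed for Theorem~\ref{main}. It recovers items (1) and (2) of \cite[Theorem 6.6]{BDM}, which enter the proofs of the rigidity theorems in that paper.

\begin{corollary}\label{gap}
Let $u$ be a nonconstant harmonic map from a connected $n$-dimensional domain into a Euclidean building of type $W$ and dimension $N$.
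\begin{enumerate}
\item There is $\epsilon=\epsilon(n,W)>0$ such that $\Ord^u$ takes no value in $(1,1+\epsilon)$.
\item If $\Ord^u(p)=1$, then near $p$ the map $u=(u_1,u_2)$ takes values in a subbuilding $\R^m\times Y$ with $m\ge1$. Here $u_1$ has rank $m$ at $p$, and $u_2$ is either constant or of order greater than 1 at $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Integrating \eqref{growth} gives $E^u(p,r)=O(r^{n-2+2\Ord^u(p)})$. In particular,
\begin{equation}\label{decay}
\Ord^u(p)>1\quad\text{implies}\quad E^u(p,r)=o(r^n).
\end{equation}

If (1) fails, there are harmonic maps $w_k$ into buildings of type $W$ and points $p_k$ with $1<\alpha_k:=\Ord^{w_k}(p_k)\to1$. Let $u_k$ be the blow up map of $w_k$ at $p_k$ at a scale $\sigma_k$. By (H2), we can take $\sigma_k$ so small that
\[
1\le\Ord^{w_k}(x,r)\le\alpha_k+\tfrac1k\quad\text{for }x\in B_{\sigma_k}(p_k),\ r\le4\sigma_k .
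\]
We may also arrange that $u_k$ is minimizing, that $g_k\to\geuc$ smoothly, and that the constants in (H2) and \eqref{pointwise} for $w_k$ are $o(\sigma_k^{-2})$. The limit $v$ given by (H3) then has $\Ord^v(y,r)=1$ for $y\in B_1$ and $r<3$. By (H4), every point of $B_1$ is a center of $v$ with $\alpha=1$, so the proof of Proposition~\ref{affine} gives (a) and (b). By Proposition~\ref{product}, some $w_k$ has a harmonic $\R$-component with nonzero gradient at $p_k$. This contradicts \eqref{decay}.

For (2), apply Theorem~\ref{split} to $u$, then to its second component, and so on. After $l\le N$ steps we have $u=(w,u')$ near $p$, with values in $\R^l\times Y'$, where $dw(p)\ne0$ and $u'$ is constant or of order greater than 1 at $p$. Let $F\simeq\R^m$ be the image of $dw(p)$, and write $\R^l\times Y'=F\times Y$ with $Y=F^\perp\times Y'$. The $F$-component $u_1$ has rank $m$ at $p$. The $Y$-component $u_2$ has $E^{u_2}(p,r)=o(r^n)$, by \eqref{decay} and the choice of $F$. By the last assertion of Theorem~\ref{split}, it cannot have order 1 at $p$.
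\end{proof}

\end{document}
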